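# Lifetime, spinodal and avalanche dynamics of lattice bosons with global-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theoretically the metastable Mott insulator and charge density wave of lattice bosons in an optical cavity. We use the full extended Bose–Hubbard Hamiltonian, in any dimension and without an occupation cutoff. We prove that every extensive well of a one-dimensional energy landscape holds states for a time exponential in the atom number. At weak tunneling $t$ we locate the end of metastability sharply. It is set by the collective scale $\Omega=(16zU_lt^2)^{1/3}$, where $z$ is the coordination number and $U_l$ the global coupling. If moving one atom to a neighboring site costs more than $3\Omega/2$, an exponentially long-lived state exists. If it costs less, every low-energy state crosses the tunneling resonance with finite probability within a time of order $1/\Omega$. With on-site repulsion $U$, the density wave therefore survives only down to $U_l/U\simeq\frac14+\frac38(4zt^2/U^2)^{1/3}$. An unseeded Mott insulator survives up to $U_l\simeq U^3/(32zt^2)$. We also derive a closed equation for the avalanche from the many-body Schrödinger equation, with an error bound uniform in system size. It yields a Lorentzian pulse in a box and a hyperbolic-tangent step in a steep harmonic trap.

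---

A metastable phase is characterized by how long it lives, where it ceases to exist, and how it gives way. Interactions of global range suppress nucleation, so lifetimes can grow with system size [1] and the limit of metastability, the spinodal, can become sharp.

Bosons in an optical lattice inside a cavity realize this situation [2]. Hruby et al. [3] observed metastability and hysteresis between a Mott insulator (MI) and a charge density wave (CDW), together with a fast jump of the even–odd imbalance. They explained the metastability by a model without tunneling. They attributed the jump to an avalanche of Landau–Zener transitions, seeded by surface atoms and starting when the outermost bonds become resonant.

Tunneling has been included by mean-field methods [4,5], Monte Carlo simulation [6,7] and a second-order projection method [8]. Closest to our questions are a variational calculation of the energy barrier [9] and the self-consistent quench dynamics of a hard-core chain [10]. The static landscape of interacting matter in a cavity, including its folds, is known in general form [11,12]. Rigorous results exist on slow decay through quantum bottlenecks [13] and on self-consistent dynamics of spins and fermions with global couplings [14].

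Here we obtain a lifetime bound, the location of the spinodal and the avalanche dynamics for the bosonic Hamiltonian itself. We are not aware of earlier proofs of these results, or of an earlier statement of the $t^{2/3}$ law. All proofs are in the SI Appendix.

## Toy model

Treat each bond of the MI as an independent double well, with states $|1,1\rangle$ and $|2,0\rangle$ coupled by $\sqrt2\,t$. At a site offset $\delta<U$, the state $|2,0\rangle$ is admixed with probability $2t^2/(U-\delta)^2$. These virtual pairs scatter light, which adds to a seed offset $\delta_s$:

$$\delta=\delta_s+\frac{8zU_lt^2}{(U-\delta)^2}.\tag{1}$$

A solution with $\delta<U$ exists only for $U-\delta_s\ge3\Omega/2$, and it disappears at $\delta=U-\Omega$. Since $\Omega\gg t$ at weak tunneling, the runaway starts while every double well is still far from resonance.

This argument ignores the overlap of the double wells, the motion of defects and quantum fluctuations. It serves only as motivation.

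## System description

We place $K$ bosons on a bipartite graph with $K/2$ even sites ($s_i=1$), $K/2$ odd sites ($s_i=-1$) and at most $z$ neighbors per site. With $\hbar=1$, $\Theta=\sum_is_in_i$ and $U,U_l>0$, the Hamiltonian is

$$H=T+\frac U2\sum_in_i(n_i-1)+\sum_iv_in_i-\frac{\delta_s}2\Theta-\frac{U_l}K\Theta^2,\qquad T=-\sum_{\langle ij\rangle}t_{ij}(b_i^\dagger b_j+\text{h.c.}).\tag{2}$$

This is the model of Ref. [3], with the surface atoms represented by the prescribed seed $\delta_s$. We call the case $v=0$ a box. We define $J^2=\frac2K\sum_{\langle ij\rangle}t_{ij}^2$ and assume $0\le t_{ij}\le J$. On a uniform lattice $J^2=zt^2$.

We treat both phases at once by measuring occupations from a reference Fock state $r$:

- **MI:** $r_i=1$ and $\delta_0=\delta_s$.
- **CDW:** $r_i=1-s_i$ and $\delta_0=\delta_s+2U-4U_l$.

Let $q_i=n_i-r_i$. The integer $M=\frac12\sum_is_iq_i$ is the net number of atoms moved to even sites. After subtracting the energy of the reference state,

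$$H=H_0(\delta_0)-\frac\lambda2M^2,\qquad H_0(\delta)=T+\frac U2\sum_iq_i^2+\sum_iv_iq_i-\delta M,\qquad\lambda=\frac{8U_l}K.\tag{3}$$

The operator $\hat\delta=\delta_0+\lambda M$ is the site offset inferred from the photon flux, shifted by $2U$ for the CDW. In a box, tunneling to even sites is resonant at $\hat\delta=U$. The initial distance from this resonance is $\Delta=U-\delta_0$.

Three scales appear throughout:

$$\Omega=(16U_lJ^2)^{1/3},\qquad\epsilon=J/\Omega,\qquad\mathcal N=K\epsilon^2,\qquad\text{so that }\lambda\mathcal N=\Omega/2.\tag{4}$$

Here $\mathcal N$ is the typical number of pairs at the spinodal. By *weak tunneling* we mean that $\epsilon$ and $\Omega/U$ are sufficiently small, and that $K$ is then sufficiently large. This holds for $J\to0$ at fixed $U$ and $U_l$.

## Metastability and hysteresis

Let $e_\kappa(\delta)$ be the ground-state energy of $H_0(\delta)$ with $T$ replaced by $T\cosh\kappa$. Define

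$$\Phi_\kappa(\delta)=e_\kappa(\delta)+\frac\lambda2M_\delta^2,\qquad M_\delta=\frac{\delta-\delta_0}\lambda.\tag{5}$$

The function $\Phi_0$ is the known static landscape [11,12]. Our first result turns its barriers into lifetimes. It needs no assumption on the tunneling strength or on a gap.

**Theorem 1 (lifetime).** *Let $\Phi_{\min}$ be the minimum of $\Phi_0$ on $[\delta_-,\delta_+]$. Suppose that $\kappa,B>0$ and $E>\Phi_{\min}$ satisfy*

$$\Phi_\kappa(\delta_\pm)\ge E+4B,\qquad R:=\sqrt{2B/\lambda}\ge1.$$

*Let $P$ project on $M_{\delta_-}-R\le M\le M_{\delta_+}+R$. Let $\mathcal S$ be spanned by the eigenvectors of $PHP$ in the range of $P$ with eigenvalue at most $E$. Then every normalized $\psi\in\mathcal S$ obeys, at all times $\tau$,*

$$\|(1-P)e^{-iH\tau}\psi\|\le\Gamma|\tau|,\qquad\Gamma=\frac{(zJK)^2}{B}\,e^{-2\kappa(R-1)}.\tag{6}$$

*The space $\mathcal S$ is non-zero if $\Gamma\le\min(E-\Phi_{\min},\,zJK)$.*

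We have $\Phi_\kappa\ge\Phi_0-(\cosh\kappa-1)zJK$. A barrier of $\Phi_0$ proportional to $K$ therefore allows a fixed $\kappa>0$ and $R\propto K$, which gives a lifetime exponential in $K$.

At weak tunneling we can decide exactly when such states exist. We call a state a *low-energy state of the reference phase* if it is supported on $|\lambda M|\le\Delta$ and has $\langle H\rangle\le\mathcal N\Omega$.

**Theorem 2 (spinodal).** *Consider either reference state in a box, with $0<\Delta\le U$, and fix $0<\eta\le1$. There are constants $C,c>0$, depending only on $z$ and $\eta$, such that at weak tunneling:*

*(a) If $\Delta\ge(\frac32+\eta)\Omega$, there is a low-energy state of the reference phase whose amplitude outside $|\lambda M|\le\min(\Delta,2\Omega)$ is at most*

$$CK\Omega|\tau|\,e^{-\eta^2\mathcal N/5}.$$

*(b) If $\Delta\le(\frac32-\eta)\Omega$, then for every low-energy state of the reference phase there is a time $\tau\le C/\Omega$ at which $\hat\delta>U$ with probability at least $c$.*

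Part (b) covers all such states, however entangled and however prepared. The achievable lifetime thus drops from exponential in $K$ to independent of $K$ at $\Delta=3\Omega/2$. The collective response behind this threshold is absent from a single-site product description of the insulator, which contains no virtual pairs.

## Imbalance dynamics

We describe the motion by pairs living on bonds, as in the theory of tilted insulators [15]. A *link* $\ell=(i,j)$ is an ordered pair of neighbors with $r_j\ge1$. A *pair* on $\ell$ is one atom moved from $j$ to $i$. We set

$$s_\ell=s_i,\qquad g_\ell=\sqrt2\,t_{ij},\qquad\omega_\ell(\delta)=U+v_i-v_j-s_\ell\delta.$$

A set $S$ of links is admissible if no two of them share a site or contain neighboring sites. Let $|S\rangle$ be the Fock state with pairs on $S$, and define the normalized dressed states

$$|\alpha\rangle\propto\sum_{S\text{ admissible}}\ \prod_{\ell\in S}\alpha_\ell\,|S\rangle.\tag{7}$$

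The choice $\alpha=0$ gives the reference state. The choice $\alpha_\ell=g_\ell/\omega_\ell$ gives the insulator dressed by virtual pairs.

**Theorem 3 (avalanche equation).** *Let $\epsilon\le1\le\mathcal N$, and let $U$, $v$ and the piecewise continuous seed $\delta_s(\tau)$ be arbitrary. Evolve $|\alpha(0)\rangle$ with $H$, where $|\alpha_\ell(0)|\le L\epsilon$. Let $\alpha(\tau)$ solve*

$$i\dot\alpha_\ell=\omega_\ell(\delta)\alpha_\ell-g_\ell,\qquad\delta=\delta_0+\lambda\sum_\ell s_\ell|\alpha_\ell|^2.\tag{8}$$

*Then for $0\le\tau\le L/\Omega$,*

$$\big\langle(\hat\delta-\delta(\tau))^2\big\rangle\le C\,\Omega^2\left(\epsilon+\mathcal N^{-1}\right),\tag{9}$$

*where $C$ depends only on $z$ and $L$.*

The bound controls single experimental runs as well as their mean. It remains valid while bonds pass through resonance.

In a box with $\Omega\ll U$, only links with $s_\ell=1$ respond. Put $\alpha_\ell=g_\ell a/\Omega$ and $d=\Delta/\Omega$. Then Eq. (8) becomes

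$$\frac i\Omega\dot a=\Big(d-\frac{|a|^2}2\Big)a-1,\qquad\delta=\delta_0+\frac\Omega2|a|^2.\tag{10}$$

This is the familiar driven Kerr oscillator [16]. At $d=3/2$, the orbit that leaves the marginal state $a=1$ is

$$\delta(\tau)=U-\Omega+\frac{4\Omega}{1+\Omega^2\tau^2}.\tag{11}$$

The avalanche in a box is therefore a pulse. It raises the imbalance by $K\Omega/U_l\propto t^{2/3}$ and lasts for $2/\Omega\propto t^{-2/3}$. At weak tunneling this is much shorter than the single-particle tunneling time.

A sudden quench supplies extra energy and has its own threshold.

**Corollary 1 (quench).** *Start from the reference Fock state in a box, with $d>0$ fixed and at weak tunneling. Let $d_q=(27/4)^{1/3}\approx1.89$.*

*If $d>d_q$, the probability of $\hat\delta>U$ stays below $C/\mathcal N$ for times up to $e^{c\mathcal N}/(K\Omega)$. If $d<d_q$, this probability tends to one at a time of order $1/\Omega$.*

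## The imbalance jump in a harmonic trap

In a trap, a link with $s_\ell=1$ is resonant at $\delta=U+\xi_\ell$, where $\xi_\ell=v_i-v_j$. In a harmonic trap, $\xi_\ell$ is linear in position. Take a three-dimensional ellipsoidal bulk whose largest offset is $w$ along each tunneling axis. The offsets then have the distribution

$$\rho(\xi)=\frac3{4w}\Big(1-\frac{\xi^2}{w^2}\Big)_+ .$$

**Corollary 2 (step).** *Start from the MI Fock state with a constant seed and $|\xi_\ell|\le w$. Suppose the distribution of the $\xi_\ell$, weighted by $g_\ell^2$, tends to $\rho$. Take the weak-tunneling limit at fixed $w/\Omega$ and $d$. Then $\hat\delta-U$ converges in mean square, in units of $\Omega$, to a function $y(\tau)$ with*

$$\big|\dot y-\pi\Omega^3\rho(y)\big|\le\frac{\Omega^3}w\Big[27\Big(\frac\Omega w\Big)^{3/2}+\min\Big(5,\frac6{w\tau}\Big)\Big].\tag{12}$$

*If $w\gg\Omega$ and $|y(0)|<w$, then for times up to any fixed multiple of $\tau_j$,*

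$$\frac{y(\tau)}w=\tanh\frac{\tau-\tau_0}{\tau_j}+O\big((\Omega/w)^{3/2}\big),\qquad\tau_j=\frac{w^2}{12\pi U_lJ^2},\tag{13}$$

*where $\tau_0$ is fixed by $y(0)$.*

A steep trap thus turns the pulse into a step. In this regime the offset sweeps from one edge of the band of resonances to the other, as proposed in Ref. [3]. Equation (13) supplies the shape and duration of the sweep. A full sweep changes the imbalance by $Kw/(2U_l)$, independently of the tunneling.

We can estimate these scales from the values reported in Ref. [3]:

- The quoted tunneling times give $t_x/2\pi\approx15$ Hz and $t_z/2\pi\approx57$ Hz, so $J/2\pi\approx83$ Hz.
- During the jump, the offset rises by about $1.1$ kHz and the imbalance by $3.5(9)\times10^3$.
- With about $19\times10^3$ bulk atoms, this gives $U_l/2\pi\approx1.5$ kHz.

Hence $\Omega/2\pi\approx0.55$ kHz, $\epsilon\approx0.15$ and $\mathcal N\approx4\times10^2$.

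The observed jump starts $0.6(2)$ kHz below resonance, a distance that Ref. [3] attributes to the trap. The collective distance $\Omega$ is just as large, and it would remain in a box. Both $2/\Omega$ and $\tau_j$ are below $1$ ms, consistent with the measured upper bound of $4.3(6)$ ms.

These comparisons are only indicative. The experiment has $w\approx\Omega$, between our two solvable limits, and our error bounds do not certify $\epsilon=0.15$.

## Phase diagram

For the unseeded CDW, $\Delta=4U_l-U$. Theorem 2 then places the lower end of the hysteresis interval at

$$\frac{U_l^-}U=\frac14+\frac38\Big(\frac{2J}U\Big)^{2/3}\big(1+o(1)\big).\tag{14}$$

The correction to the value $1/4$ of Ref. [3] is larger than any term linear in the tunneling.

Without tunneling, the unseeded MI is a local minimum for every $U_l$. With tunneling it has a finite limit,

$$U_l^+=\frac{U^3}{32J^2}.\tag{15}$$

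**Corollary 3 (unseeded MI).** *Let $v=0$, $\delta_s=0$ and $0<\eta\le1$. Let $\epsilon$ be small and $K$ large.*

*If $U_l\le U_l^+/(1+\eta)$, the well around the MI holds a state with $\Gamma\le CK\Omega e^{-c\mathcal N}$.*

*If $U_l>U_l^+$, the dressed MI $\alpha_\ell=g_\ell/U$ is an unstable solution of Eq. (8), with growth rate $(2\Omega^3/U-U^2)^{1/2}$. For $\epsilon\to0$ and $\mathcal N\to\infty$ at fixed $U/\Omega$, dressed states arbitrarily close to it reach a fixed non-zero value of $\lambda M/\Omega$ in a time independent of $K$.*

For the tunneling of Ref. [3], these leading-order formulas give $U_l^-\approx0.32\,U$ and $U_l^+\approx20\,U$. The second value lies far above the coupling at which the jump was seen, which supports the role of the surface as a seed.

## Conclusion and Outlook

We have proved that the MI and the CDW are metastable at non-zero tunneling, with lifetimes exponential in the atom number. We have located the spinodal and derived the avalanche from the many-body dynamics. Varying the lattice depth in a box potential would test both the $t^{2/3}$ onset and the pulse shape (11).

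Our results concern the closed system with a prescribed seed, and they exclude cavity loss and heating. The lifetime exponents are lower bounds. Theorem 2(b) establishes passage through the resonance, not conversion to the opposite phase. Relaxation at times long compared with $1/\Omega$ remains open.

---

# SI Appendix

## Lifetime in a well

The tunneling changes $M$ by $\pm1$, and $\|T\|\le zJK$. We use an exponential weight in the manner of Agmon [17] and of the bottleneck arguments of Ref. [13]. The following form controls a whole spectral subspace at once.

**Lemma 1.** *Let $V$ be diagonal in the Fock basis, and let $G$ be $T+V$ restricted to an interval of values of $M$. Let $\Pi$ be the spectral projector of $G$ for energies at most $E$. Let $\chi$ project on the part of the interval with $M\ge M_0$, where $M_0$ is an integer. If $\chi(T\cosh\kappa+V)\chi\ge(E+\gamma)\chi$ with $\gamma>0$, then*

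$$\|e^{\kappa(M-M_0)}\chi\Pi\|\le\|T\|/\gamma.$$

*The same holds with $M\to-M$.*

*Proof.* Put $Y=e^{\kappa(M-M_0)}\chi\Pi$ and $G_\chi=e^{\kappa M}\chi G\chi e^{-\kappa M}$. The range of $\chi T(1-\chi)$ has $M=M_0$, so

$$G_\chi Y-YG=-\chi T(1-\chi)\Pi.$$

The Hermitian part of $G_\chi$ is $\chi(T\cosh\kappa+V)\chi$. Hence $\|e^{-sG_\chi}\|\le e^{-s(E+\gamma)}$ on the range of $\chi$, while $\|\Pi e^{sG}\|\le e^{sE}$. Integrating the derivative of $e^{-sG_\chi}Ye^{sG}$ gives

$$Y=-\int_0^\infty e^{-sG_\chi}\chi T(1-\chi)\Pi e^{sG}\,ds,$$

and the bound follows. ∎

*Proof of Theorem 1.* Write $M_\pm=M_{\delta_\pm}$. For every $\delta$,

$$H=H_0(\delta)+\frac\lambda2M_\delta^2-\frac\lambda2(M-M_\delta)^2.\tag{S1}$$

*Geometry of the well.* The sign change $b_i\to s_ib_i$ reverses $T$, so $\langle T\rangle\le0$ in a ground state of $H_0(\delta)$. Therefore $\Phi_\kappa\le\Phi_0$, and $\Phi_{\min}$ is attained at an interior point $\delta_1$. Write $M_1=M_{\delta_1}$.

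Since $e_0$ is concave and $\delta_1$ is a local minimum of $\Phi_0$, we have $e_0'(\delta_1)=-M_1$. Concavity then gives

$$4B\le\Phi_0(\delta_\pm)-\Phi_{\min}\le\frac\lambda2(M_\pm-M_1)^2,$$

that is, $|M_\pm-M_1|\ge2R$.

*Leakage.* On the windows $|M-M_\pm|\le R$, Eq. (S1) shows that $H$ with tunneling $T\cosh\kappa$ is at least $\Phi_\kappa(\delta_\pm)-B\ge E+3B$. Apply Lemma 1 to $PHP$ and to each window. On each of the two outermost values of $M$, the projector $\Pi$ on $\mathcal S$ has norm at most $\|T\|e^{-2\kappa(R-1)}/(3B)$.

Only these values couple to the range of $1-P$, so $\|(1-P)H\Pi\|\le\Gamma$. Duhamel's formula gives $\|(e^{-iH\tau}-e^{-iPHP\tau})\Pi\|\le\Gamma|\tau|$, which implies (6).

*Existence.* Let $\psi_1$ be a ground state of $H_0(\delta_1)$. With tunneling $T\cosh\kappa$, the operator $H_0(\delta_1)-e_0(\delta_1)$ is at least

$$\Phi_\kappa(\delta_\pm)-\Phi_{\min}+\lambda(M_\pm-M_1)\Big(M-\frac{M_\pm+M_1}2\Big).$$

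This is at least $4B$ for $M\ge M_+-R$ (upper sign) and for $M\le M_-+R$ (lower sign). Lemma 1 applied to $H_0(\delta_1)$ gives $\|(1-P)\psi_1\|\le\Gamma/(2zJK)\le1/2$.

By (S1) and the eigenvalue equation,

$$\langle P\psi_1,(H-\Phi_{\min})P\psi_1\rangle\le-\langle P\psi_1,T(1-P)\psi_1\rangle\le\Gamma/2.$$

So $PHP$ has an eigenvalue at most $\Phi_{\min}+\Gamma\le E$. ∎

## Estimates for isolated pairs

In this section $C$ depends only on $z$. Let $Q=\frac12\sum_i|q_i|\le K$. Let $X_\ell$ consist of the two sites of $\ell$ and their neighbors.

Let $A_\ell$ map the configuration on $X_\ell$ with one pair on $\ell$, and $q=0$ elsewhere in $X_\ell$, to the configuration $q=0$. It annihilates all other configurations on $X_\ell$. We write $A(f)=\sum_\ell\bar f_\ell A_\ell$ and use $\ell^2$ norms for $f$. Note that $\sum_{s_\ell=1}g_\ell^2=\mathcal N\Omega^2$ and $\|g\|^2\le2\mathcal N\Omega^2$.

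By construction,

$$[A_\ell,H_0(\delta)-T]=\omega_\ell(\delta)A_\ell,\qquad[A_\ell,M]=s_\ell A_\ell,\qquad[A_\ell,Q]=A_\ell.\tag{S2}$$

The projector $n_\ell=A_\ell^\dagger A_\ell$ detects an isolated pair. Different isolated pairs occupy different sites, so

$$Q':=Q-\sum_\ell n_\ell\ \ge\ \Big|M-\sum_\ell s_\ell n_\ell\Big|.\tag{S3}$$

Each $X_\ell$ meets at most $C$ others, so $\|[A(f),A(f)^\dagger]\|\le C\|f\|^2$. With the Cauchy–Schwarz inequality,

$$\|A(f)\psi\|^2\le\|f\|^2\langle Q\rangle,\qquad\|A(f)^\dagger\psi\|^2\le\|f\|^2(\langle Q\rangle+C).\tag{S4}$$

**Remaining hops.** Write $T=-A(g)-A(g)^\dagger+T'$. A hop across $\ell$ belongs to $T'$ only if $q\ne0$ somewhere on $X_\ell$, both before and after the hop.

The two hops across a bond have total amplitude at most $J(n_i+n_j+1)\le J(3+|q_i|+|q_j|)$. The absolute row sums of $T'$ in the Fock basis are therefore at most $CJQ$. A hop changes $Q$ by at most one, and the Schur test gives

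$$|\langle T'\rangle|\le CJ\langle Q\rangle,\qquad\|T'\psi\|\le CJ\|Q\psi\|.\tag{S5}$$

The same bounds hold for $[T',Q]$ and $[T',M]$, whose matrix elements are those of $T'$ multiplied by $0$ or $\pm1$.

**Commutator with the tunneling.** Define $Z_\ell$ by $[A_\ell,T]=-g_\ell+Z_\ell$. It acts on the set $Y_\ell$ consisting of $X_\ell$ and its neighbors. Let $Q_\ell=\sum_{i\in Y_\ell}|q_i|$.

Each row and column of $Z_\ell$ has at most $C$ non-zero entries, each bounded by $CJ(1+Q_\ell)$. Its block from $Q_\ell=0$ to $Q_\ell=0$ vanishes, because $A_\ell T$ contributes $-g_\ell$ there and $TA_\ell$ contributes zero. The two blocks between $Q_\ell=0$ and $Q_\ell>0$ have norm at most $CJ$. The Schur test bounds the last block by $CJQ_\ell$.

Hence $|\langle Z_\ell\rangle|\le CJ(\langle Q_\ell\rangle^{1/2}+\langle Q_\ell\rangle)$. Summing over links and using $Q\le K$,

$$\sum_\ell|\langle Z_\ell\rangle|\le CJ\sqrt{K\langle Q\rangle}=C\Omega\sqrt{\mathcal N\langle Q\rangle}.\tag{S6}$$

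**Growth of the defect number.** Only $T$ changes $Q$. For $\epsilon\le1\le\mathcal N$, Eqs. (S4) and (S5) give

$$\frac d{d\tau}\|Q\psi\|\le\|[T,Q]\psi\|\le C\Omega(\|Q\psi\|+\mathcal N).\tag{S7}$$

**Dressed states.** Let $F_\ell$ project on $q=0$ on $X_\ell$, and let $p_\ell=\langle F_\ell\rangle$ in the state $|\alpha\rangle$. From (7) we have $A_\ell|\alpha\rangle=\alpha_\ell F_\ell|\alpha\rangle$ and $Q'|\alpha\rangle=0$. A union bound over the links that meet $X_\ell$ gives the last of the relations

$$\langle A_\ell\rangle=\alpha_\ell p_\ell,\qquad\langle n_\ell\rangle=|\alpha_\ell|^2p_\ell,\qquad1-p_\ell\le C\max_k|\alpha_k|^2.\tag{S8}$$

For $\ell\ne k$, the value of $\langle n_\ell n_k\rangle$ is $|\alpha_\ell\alpha_k|^2\langle F_\ell F_k\rangle$ if $\{\ell,k\}$ is admissible, and zero otherwise.

## Landscape at weak tunneling

Let $v=0$, $U-|\delta|\ge\Omega/2$ and $\kappa\le1$, and let $\epsilon$ be small. Since $q_i^2\ge|q_i|$, Eq. (S3) gives

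$$H_0(\delta)-T\ge\sum_\ell\omega_\ell n_\ell+(U-|\delta|)Q'.$$

We bound $T'$ by (S5) and complete the square on each link. This yields

$$e_\kappa(\delta)\ge-\cosh^2\kappa\sum_\ell\frac{g_\ell^2}{\omega_\ell-CJ}.$$

For an upper bound we use the trial state $\alpha_\ell=g_\ell/\omega_\ell$. By (S5) and (S8),

$$e_0(\delta)\le-(1-C\epsilon)\sum_\ell\frac{g_\ell^2}{\omega_\ell}.$$

Put $x=(\delta-\delta_0)/\Omega$ and $d'=(U+\delta_0)/\Omega$. Let $\sigma=1$ for the MI and $\sigma=0$ for the CDW. The two bounds become

$$\frac{\Phi_0}{\mathcal N\Omega}\le\varphi(x)+C\epsilon,\qquad\frac{\Phi_\kappa}{\mathcal N\Omega}\ge\varphi(x)-f(x)\sinh^2\kappa-C\epsilon,\tag{S9}$$

where

$$\varphi(x)=x^2-f(x),\qquad f(x)=\frac1{d-x}+\frac\sigma{d'+x}.$$

*Proof of Theorem 2(a).* Take $h=\frac12+\eta$ and $\delta_\pm=\delta_0\pm h\Omega$. We have $d-h\ge1$, and $d'\ge U/\Omega$ is large. Thus $f\le2$ on the interval, and

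$$\varphi(h)-\varphi(\tfrac12)\ge\eta+\eta^2-\frac\eta{(d-h)(d-\frac12)}\ge\eta^2,$$

$$\varphi(-h)-\varphi(\tfrac12)\ge\eta+\eta^2-\frac1{d'-h}\ge\eta^2.$$

Choose $\sinh\kappa=\eta/4$, so that $\kappa\ge\eta/5$. For small $\epsilon$, Eq. (S9) gives $\Phi_\kappa(\delta_\pm)-\Phi_{\min}\ge\eta^2\mathcal N\Omega/2$.

Theorem 1 therefore applies with

$$E=\Phi_{\min}+\frac{\eta^2\mathcal N\Omega}4,\qquad B=\frac{\eta^2\mathcal N\Omega}{16},\qquad R=\frac{\eta\mathcal N}2.$$

It gives $\Gamma\le CK\Omega e^{-\eta^2\mathcal N/5}$, and $\mathcal S\ne0$ for large $K$.

The range of $P$ has $|\lambda M|\le(\frac12+\frac54\eta)\Omega\le\min(\Delta,2\Omega)$. Finally, $\Phi_{\min}\le e_0(\delta_0)\le0$, so $E\le\mathcal N\Omega$. ∎

## Escape beyond the spinodal

*Proof of Theorem 2(b).* We set $\Omega=1$, so that $U$ is large and $\lambda=1/(2\mathcal N)$. Let

$$\beta=(1-2\eta/3)^{3/2}<1,\qquad\tau_*=\frac8{1-\beta}.$$

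Constants may now depend on $\eta$. We show that a collective current would grow too large by time $\tau_*$ unless the state crosses the resonance.

*Moment bounds.* Let $W=\frac12\sum_iq_i^2-M$, so that $W\ge Q-M\ge0$. Then

$$H=T+UW+dM-\frac\lambda2M^2.$$

By (S4) and (S5), $|\langle T\rangle|\le C(\mathcal N+\langle W\rangle+\langle|M|\rangle)$. In every state, therefore,

$$|\langle H\rangle-U\langle W\rangle|\le C\big(\langle W\rangle+\mathcal N+\langle M^2\rangle/\mathcal N\big).\tag{S10}$$

The initial state has $|M|\le3\mathcal N$, so $\langle W\rangle\le C\mathcal N/U$. We replace it by its normalized projection on $W\le\mathcal N$. This changes the state by $O(U^{-1/2})$ in norm at all times.

The new state has $Q\le4\mathcal N$ and, by (S10), $\langle H\rangle\le C\mathcal N$. Equations (S7) and (S10) with energy conservation give, for $\tau\le\tau_*$,

$$\|M\psi\|\le\|Q\psi\|\le C\mathcal N,\qquad\langle W\rangle\le C\mathcal N/U.\tag{S11}$$

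*Equation for the current.* Let $A_+=\sum_{s_\ell=1}g_\ell A_\ell$. By (S2), (S6) and (S11),

$$i\frac d{d\tau}\langle A_+\rangle=-\mathcal N+\big\langle(d-\lambda M-\tfrac\lambda2)A_+\big\rangle+O(\epsilon\mathcal N).\tag{S12}$$

The operator $A_+$ lowers both $M$ and $Q$ by one. On the sector $Q=q$ its norm is at most $\sqrt{\mathcal Nq}$. Decomposing $\psi$ into joint sectors of $M$ and $Q$ and applying the Cauchy–Schwarz inequality gives

$$\big|\big\langle(d-\lambda M-\tfrac\lambda2)A_+\big\rangle\big|\le\sqrt{\mathcal N}\,\big\langle(|d-\lambda M|+\tfrac\lambda2)\sqrt{Q+1}\big\rangle.$$

Put $\mu=\max(M,0)/\mathcal N$ and use $Q\le\mathcal N\mu+W$. By (S11), the right side is at most

$$\mathcal N\Big[\big\langle|d-\mu/2|\sqrt\mu\big\rangle+C\big(U^{-1/2}+\mathcal N^{-1/2}\big)\Big].$$

Let $p$ be the largest probability of $\mu>2d$, that is, of $\hat\delta>U$, during $[0,\tau_*]$. For $\mu\le2d$ we have $|d-\mu/2|\sqrt\mu\le(2d/3)^{3/2}\le\beta$. By Hölder's inequality, the region $\mu>2d$ contributes at most $\frac12\langle\mu^2\rangle^{3/4}p^{1/4}\le Cp^{1/4}$.

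*Conclusion.* At both ends of the time interval,

$$|\langle A_+\rangle|^2\le\mathcal N\langle Q\rangle\le\mathcal N^2\big[3+C(\sqrt p+1/U)\big].$$

Integrating (S12) gives

$$8-C\big(p^{1/4}+\epsilon+U^{-1/2}+\mathcal N^{-1/2}\big)\le2\big[3+C(\sqrt p+1/U)\big]^{1/2}.$$

Since $8>2\sqrt3$, this forces $p\ge c$ at weak tunneling. For large $U$, undoing the initial projection changes $p$ by less than $c/2$. ∎

## Derivation of the avalanche equation

*Proof of Theorem 3.* We count excitations above the dressed state, adapting a method from mean-field theory of bosons [18]. Set $\Omega=1$; constants depend on $z$ and $L$.

Equation (8) gives $|\alpha_\ell(\tau)|\le|\alpha_\ell(0)|+g_\ell\tau\le C\epsilon$, so $\|\alpha\|^2\le C\mathcal N$. Define

$$m=\sum_\ell s_\ell|\alpha_\ell|^2,\qquad c_\ell=A_\ell-\alpha_\ell,\qquad c(f)=\sum_\ell\bar f_\ell c_\ell,$$

$$\mathcal D=Q'+\sum_\ell c_\ell^\dagger c_\ell=Q-A(\alpha)-A(\alpha)^\dagger+\|\alpha\|^2\ge0,$$

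$$\mathcal G=\langle\mathcal D\rangle+\frac{\langle(M-m)^2\rangle}{\mathcal N}.$$

As in (S4),

$$\|c(f)\psi\|,\ \|c(f)^\dagger\psi\|\le\|f\|\sqrt{\mathcal G+C}.\tag{S13}$$

*Initial values.* Equation (S8) and the formula after it give

$$\langle\mathcal D\rangle\le C\epsilon^2\mathcal N,\qquad\langle M\rangle=m+O(\epsilon^2\mathcal N),\qquad\langle M^2\rangle=m^2+O(\mathcal N+\epsilon^2\mathcal N^2).$$

They also give $\langle Q^2\rangle\le\|\alpha\|^2+\|\alpha\|^4$. Thus $\mathcal G(0)\le C(1+\epsilon^2\mathcal N)$, and (S7) gives $\|Q\psi\|\le C\mathcal N$ for $\tau\le L$.

*Derivative of $\langle\mathcal D\rangle$.* Up to a number, $H=H_0(\delta)-\frac\lambda2(M-m)^2$, with $\delta$ from Eq. (8). The term $H_0(\delta)$ and the motion of $\alpha$ contribute

$$\tfrac d{d\tau}\langle Q\rangle=2\sum_\ell g_\ell\operatorname{Im}\langle A_\ell\rangle+i\langle[T',Q]\rangle,$$

$$\tfrac d{d\tau}\,2\operatorname{Re}\langle A(\alpha)\rangle=2\sum_\ell\operatorname{Im}\big(g_\ell\langle A_\ell\rangle+g_\ell\alpha_\ell+\bar\alpha_\ell\langle Z_\ell\rangle\big),$$

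$$\tfrac d{d\tau}\|\alpha\|^2=2\sum_\ell g_\ell\operatorname{Im}\alpha_\ell.$$

The frequencies $\omega_\ell$ have cancelled, which makes the result uniform in $U$, $v$ and $\delta_s$. In $\mathcal D$ the terms containing $g_\ell$ cancel as well. By (S5) and (S6), what remains is at most $C\epsilon\mathcal N$.

For the quadratic term we use $[M,\mathcal D]=c(s\alpha)-c(s\alpha)^\dagger$, where $(s\alpha)_\ell=s_\ell\alpha_\ell$. By (S13), its contribution is at most

$$\lambda\,\|(M-m)\psi\|\,\|[M,\mathcal D]\psi\|\le C(\mathcal G+1).$$

*Derivative of the variance.* We have

$$\tfrac d{d\tau}\langle(M-m)^2\rangle=2\operatorname{Re}\big\langle(M-m)\psi,(i[T,M]-\dot m)\psi\big\rangle,$$

$$i[T,M]-\dot m=-ic(sg)+ic(sg)^\dagger+i[T',M].$$

By (S5) and (S13), the last operator applied to $\psi$ has norm at most $C\sqrt{\mathcal N(\mathcal G+1)}+C\epsilon\mathcal N$. This part of $\dot{\mathcal G}$ is therefore at most $C(\mathcal G+1+\epsilon^2\mathcal N)$.

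Altogether $\dot{\mathcal G}\le C(\mathcal G+1+\epsilon\mathcal N)$, and Gronwall's inequality gives $\mathcal G\le C(1+\epsilon\mathcal N)$. Since $\hat\delta-\delta=(M-m)/(2\mathcal N)$, this proves (9). ∎

## Solutions in a box

Set $\Omega=1$ and $\alpha_\ell=g_\ell a_\pm$ for $s_\ell=\pm1$. Equation (8) reads

$$i\dot a_\pm=(U\mp\delta)a_\pm-1,\qquad\delta=\delta_0+\tfrac12(|a_+|^2-\sigma|a_-|^2).\tag{S14}$$

Take $U\to\infty$ at fixed $d$, with $a_-(0)=O(1/U)$. On bounded time intervals $\dot\delta$ is bounded, so one integration by parts gives $a_-=O(1/U)$. This yields Eq. (10).

Equation (10) conserves $\mathcal E=dn-n^2/4-2\operatorname{Re}a$, where $n=|a|^2$. Since $\dot n=2\operatorname{Im}a$,

$$\dot n^2=4n-(dn-n^2/4-\mathcal E)^2.\tag{S15}$$

For $d=3/2$ and $\mathcal E=-3/4$, the right side equals $(n-1)^3(9-n)/16$. The solution $n=1+8/(1+\tau^2)$ gives Eq. (11).

*Proof of Corollary 1.* Here $\mathcal E=0$, so $\dot n^2=n[4-n(d-n/4)^2]$. The maximum of $n(d-n/4)^2$ on $[0,4d]$ is $16d^3/27$.

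For $d<d_q$ this maximum is below $4$. Then $n$ reaches $4d$, where $\delta=U+\Delta$, in a finite time. Theorem 3 and Chebyshev's inequality give the claim.

For $d>d_q$, take $\delta_\pm=\delta_0\pm2\Delta/3$. We have

$$\varphi(\pm2d/3)\ge4d^2/9-3/d-O(1/U)>0.$$

By (S9), Theorem 1 applies with a small fixed $\kappa$ and $E=B=c\mathcal N$. We choose $c$ small enough that $\lambda R\le\Delta/3$.

The Fock state $\psi$ lies in the range of $P$ and has $\|PHP\psi\|\le\|g\|\le\sqrt{2\mathcal N}$. Its component outside $\mathcal S$ therefore has norm at most $\|g\|/E=O(\mathcal N^{-1/2})$. Equation (6) gives the claim. ∎

*Proof of Corollary 3.* Here $d=d'=U$, and $U^3=2U_l^+/U_l$.

If $U^3\ge2(1+\eta)$, take $h=\sqrt\eta/2$. Then

$$\varphi(\pm h)-\varphi(0)=h^2\Big[1-\frac2{U(U^2-h^2)}\Big]\ge\frac{\eta^2}{12}.$$

Also $U-h\ge1/2$ and $f\le3$ on the interval. Equation (S9) and Theorem 1 apply as before.

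If $U^3<2$, linearize (S14) with $a_\pm=1/U\pm\zeta$. This gives $\delta=2\operatorname{Re}\zeta/U$ and

$$\operatorname{Re}\ddot\zeta=(2/U-U^2)\operatorname{Re}\zeta.$$

The unstable manifold theorem provides an orbit that tends to the stationary point as $\tau\to-\infty$ and on which $\delta$ is not identically zero. Apply Theorem 3 with initial data arbitrarily far back on this orbit. ∎

## Solution in a harmonic trap

*Proof of Corollary 2.* For $\alpha(0)=0$, Eq. (8) gives

$$\frac d{d\tau}|\alpha_\ell|^2=2g_\ell^2\int_0^\tau\cos\Big(\int_{\tau-s}^\tau\omega_\ell\Big)ds.$$

In particular $|\dot\delta|\le2\Omega^3\tau$. Links with $s_\ell=-1$ have $\omega_\ell\ge U$ in the limit considered. One integration by parts shows that they contribute $O(\Omega^3/U)$ to $\dot\delta$.

For the other links, $\omega_\ell=\xi_\ell-y$ with $y=\delta-U$, and $2\lambda\sum_{s_\ell=1}g_\ell^2=\Omega^3$. The limiting equation is therefore

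$$\dot y(\tau)=\Omega^3\operatorname{Re}\int_0^\tau\hat\rho(s)\exp\Big(-i\int_{\tau-s}^\tau y\Big)ds,\qquad\hat\rho(s)=\int\rho(\xi)e^{i\xi s}d\xi.\tag{S16}$$

The finite-size kernels converge locally uniformly, and the right side is Lipschitz in $y$ on bounded intervals. Gronwall's inequality and Theorem 3 give the stated convergence.

For our distribution,

$$\hat\rho(s)=\frac{3(\sin ws-ws\cos ws)}{(ws)^3},\qquad|\hat\rho(s)|\le\min\Big(1,\frac6{w^2s^2}\Big).$$

Hence $|\dot y|\le5\Omega^3/w$. Replacing the exponential in (S16) by $e^{-isy(\tau)}$ costs at most

$$\Omega^3\int_0^\infty\frac6{w^2s^2}\min\Big(2,\frac{5\Omega^3s^2}{2w}\Big)ds=12\sqrt5\,\frac{\Omega^3}w\Big(\frac\Omega w\Big)^{3/2}.$$

Extending the integral to infinity costs at most $(\Omega^3/w)\min(5,6/(w\tau))$. By Fourier inversion, the remaining term is $\pi\Omega^3\rho(y)$. This proves (12).

In the variables $y/w$ and $\tau/\tau_j$, the leading equation has the Lipschitz right side $(1-y^2/w^2)_+$. The integrated error is $O((\Omega/w)^{3/2})$ on bounded intervals. Gronwall's inequality gives (13). ∎
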